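\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gd}{\mathbin{\triangleleft}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\ee}{\mathsf{e}}

\begin{document}

\title{Saturating Every E-Graph: Uniform Termination of Equality Saturation is $\Pi^0_2$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Equality saturation} closes an e-graph under a set of rewrite rules, and may run forever while doing so.
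We prove that its termination on all finite e-graphs is $\Pi^0_2$-complete, which answers a question of Suciu, Wang and Zhang.
Completeness holds already for length-reducing string rules over a fixed alphabet, for equations applied in both directions, and for systems that terminate on every term.
Hence, unlike the Skolem chase, equality saturation has no computable critical instance and no recursively enumerable termination criterion that is both sound and complete.
The equational case also shows that local finiteness of a finitely based variety is $\Pi^0_2$-complete.
\end{abstract}

\section{Introduction}

An optimiser based on \emph{equality saturation}~\cite{tate,egg} does not commit to individual rewrites.
It records each of them as an equality in an \emph{e-graph}~\cite{nelson}, and continues until no rule contributes anything new.
If that point is reached, the e-graph contains every program to which the input can be rewritten.
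It need not be reached, however, and an implementation that stops early loses this guarantee.

The designer of a set of rules would therefore like to know that saturation terminates whatever the input.
Suciu, Wang and Zhang~\cite{swz} studied three forms of the termination problem.
They showed that termination on a given input is $\Sigma^0_1$-complete, and that termination on all terms is $\Pi^0_2$-complete.
For termination on all e-graphs, which we call \emph{uniform termination}, they proved undecidability and left the exact degree open.

The degree determines what termination analysis can achieve.
A problem in $\Sigma^0_1$ has a complete system of finite certificates, whereas a $\Pi^0_2$-complete problem has none.
The answer cannot be read off from the result on terms, because admitting more inputs can make a termination problem easier.
For the Skolem chase, a close relative of equality saturation, one \emph{critical instance} is at least as bad as any other, and termination on all databases is consequently in $\Sigma^0_1$~\cite{marnette}.

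We show that equality saturation behaves differently: uniform termination is $\Pi^0_2$-complete.

\subsection{E-graphs}

An e-graph is a partial algebra whose elements, the \emph{classes}, stand for sets of equivalent terms.
When all operations are unary it is a deterministic automaton, with an edge labelled $f$ from $v$ to $f(v)$.
Applying a rule adds a path parallel to an existing one, after which classes are merged until determinism is restored.

Cycles make e-graphs more difficult inputs than terms.
In an example from~\cite{swz}, the rule $f(g(x))\to g(f(x))$ saturates the term $f(g(a))$ in one step.
If the input also records that $f(g(a))=a$, then saturation never ends.
An arbitrary e-graph can likewise imitate an infinite counter, or a fragment of a computation that never took place.
A hardness proof for uniform termination must guarantee that all such inputs are harmless.

\subsection{String Rules}

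Our first construction simulates Conway's language Fractran~\cite{conway}.
A number is a path, and each step of the program builds a new path beside the old one.
String rules cannot test classes for equality, so they cannot recognise a malformed input.
They can, however, \emph{impose} equalities.
We use this to make certain edges injective, which divides the e-graph into disjoint lines and cycles.
The input meets only finitely many of these, and on the others the simulation is exact.

\subsection{Equational Theories}

Rules often come from equations and are applied in both directions.
Our second construction treats this case by means of the pigeonhole principle.
A long string over $n$ generators repeats a generator at distance at most $n$.
The equations run a register machine on this distance, using the string itself as working space, and discard the string if the machine halts.
The free algebras of the theory are then all finite exactly when the machine always halts.

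\subsection{Soundness and Completeness}

Both constructions are sound, in that a program which always halts gives rules that terminate on every e-graph.
They are also complete, in that a divergent run gives a divergent saturation.
We conclude that uniform termination is $\Pi^0_2$-complete under each of the following restrictions:
\begin{enumerate}
\item the rules are length-reducing string rules over eight fixed letters;
\item the rules terminate on every term;
\item the rules are the two orientations of a set of equations over a fixed signature, and all but one of the equations are fixed.
\end{enumerate}
The second restriction shows that the hardness does not merely come from the known hardness for terms.

\subsection{Related Work}

We use the semantics of equality saturation given in~\cite{swz}, where its relationship with the chase is also worked out.
All-instance termination of the Skolem chase is $\Sigma^0_1$-complete, by results of Marnette~\cite{marnette} and of Gogacz and Marcinkowski~\cite{gm}.
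The lower bound in~\cite{gm}, like ours, carries out Collatz-like arithmetic along a chain.
Grahne and Onet~\cite{go} showed that some other variants of the problem are not recursively enumerable.
They detect cyclic instances and dispose of them by flooding or by a denial constraint, and our constant $\bot$ plays a similar role.
Universal termination of the restricted chase has since been located in the analytical hierarchy~\cite{carral}.

Our first reduction starts from a theorem of Endrullis, Grabmayer and Hendriks~\cite{egh}, which strengthens one of Kurtz and Simon~\cite{ks}.
Growing a graph whose edges are kept injective is familiar from Stephen's procedure for inverse monoids~\cite{stephen}.
The guard operation in our second reduction is a version of P{\l}onka's partition function~\cite{plonka}.
Perkins~\cite{perkins} and McNulty~\cite{mcnulty} proved many properties of finite sets of equations undecidable, while local finiteness is decidable for some restricted classes of varieties~\cite{kozak}.
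We know of no earlier determination of its degree in general.

\section{Semantics of Equality Saturation}\label{sec:semantics}

This section fixes our definitions, following~\cite{swz}, and gives the criterion by which we prove termination.
Signatures and rewrite systems are finite.
In a rule $\ell\to r$, the term $\ell$ is not a variable and contains every variable of $r$.
Completeness is always with respect to many-one reductions.

\subsection{E-graphs and Models}

\begin{definition}[E-graph]
A \emph{partial algebra} consists of a set of \emph{classes} and a set of \emph{e-nodes} $f(v_1,\dots,v_k)\mapsto v$, with at most one class $v$ for each $f(v_1,\dots,v_k)$.
Given an assignment $\sigma$ of classes to variables, a term $t$ is evaluated from the leaves up, and $t\sigma$ is \emph{defined} if all the required e-nodes exist.
An \emph{e-graph} is a partial algebra in which every class is the value of a ground term.
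A \emph{homomorphism} is a map on classes that sends e-nodes to e-nodes.
\end{definition}

E-graphs may be infinite.
We identify a ground term $t$ with the e-graph of its subterms, which has a homomorphism to $H$ exactly when $t$ is defined in $H$.

\begin{definition}[Model]
A partial algebra is a \emph{model} of a rewrite system $R$ if, whenever $\ell\to r$ is in $R$ and $\ell\sigma$ is defined, $r\sigma$ is defined and has the same value.
\end{definition}

\begin{theorem}[\cite{swz}]\label{thm:swz}
\leavevmode
\begin{enumerate}
\item There is at most one homomorphism from one e-graph to another.
\item For every $R$ and every e-graph $G$ there is an e-graph $\Sat(R,G)$ which is a model of $R$, receives a homomorphism from $G$, and has a homomorphism to every e-graph with these two properties.
\item For finite $G$, equality saturation with $R$ terminates on $G$ if and only if $\Sat(R,G)$ is finite.
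\end{enumerate}
\end{theorem}

We call $R$ \emph{uniformly terminating} if $\Sat(R,G)$ is finite for every finite e-graph $G$ over the given signature.

\subsection{Closure}

Merges make the saturation procedure awkward to follow step by step.
We instead work inside the saturated e-graph, where all merges have already happened.

\begin{definition}[Closure]
Let $H$ be a model of $R$ and $S$ a set of its e-nodes.
Put $S_0=S$.
Obtain $S_{t+1}$ from $S_t$ by adding the e-nodes used in evaluating $r\sigma$, for every rule $\ell\to r$ and every $\sigma$ such that $\ell\sigma$ can be evaluated within $S_t$.
The \emph{closure} of $S$ is $\bigcup_t S_t$, and $S$ is \emph{closed} if it equals its closure.
The \emph{age} of an e-node is the least $t$ for which it lies in $S_t$.
\end{definition}

\begin{lemma}\label{lem:generation}
A closed set of e-nodes of $\Sat(R,G)$ that contains the image of $G$ contains all e-nodes.
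\end{lemma}

The proof is in Appendix~\ref{app:semantics}.

\section{String Rules for Fractran}\label{sec:strings}

In this section all symbols are unary, and we call them \emph{letters}.
The word $c_1\cdots c_k$ denotes the term $c_k(\cdots c_1(x)\cdots)$, and the empty word $\eps$ denotes $x$.
Classes are \emph{vertices} and e-nodes are \emph{edges}.
We write $v\cdot w$ for the end of the path from $v$ labelled $w$, if this path exists.

\subsection{Fractran}

A \emph{Fractran program} $F$ is a finite list of positive fractions, which we take in lowest terms.
For a positive integer $n$, the value $F(n)$ is $\lambda n$, where $\lambda$ is the first fraction in the list that makes this an integer.
If there is no such fraction then $F(n)$ is undefined.
The program \emph{halts} on $n$ if some iterate $F^j(n)$ is undefined, and it is \emph{mortal} if it halts on every positive integer.

\begin{theorem}[\cite{egh}]\label{thm:fractran}
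The set of mortal Fractran programs is $\Pi^0_2$-complete.
\end{theorem}

Let $P$ be the product of the denominators of $F$.
Whether $F(n)$ is defined, and which fraction is used, depend only on $n$ modulo $P$.
Let $I$ be the set of $i\in\{1,\dots,P\}$ for which $F(i)$ is defined, and let $\lambda_i$ be the fraction used on $i$.
Both $\lambda_i i$ and $\lambda_i P$ are positive integers.

\subsection{The Rules}

\begin{definition}[The system $R_F$]
Let $\Gamma=\{\hh,\zz,\mm,\dd,\bar\dd,\bb,\bar\bb\}$.
The system $R_F$ has the following rules, for $c\in\{\dd,\bb\}$ and $i\in I$:
\begin{gather}
\hh\to\eps,\qquad \zz\to\eps,\qquad \mm\to\eps, \tag{S1}\\
c\to c\,\bar c\,c,\qquad c\,\bar c\to\eps, \tag{S2}\\
\dd\hh\to\eps,\qquad \zz\dd\to\eps,\qquad \bb\dd\hh\to\eps, \tag{S3}\\
\zz\to\mm,\qquad \dd^P\mm\to\mm\,\dd^P, \tag{S4}\\
\hh\,\dd^i\mm\to\bar\bb\,\hh\,\bb\,\dd^i, \tag{S5}\\
\bb\,\dd^{P+i}\mm\to\dd^{\lambda_iP}\,\bb\,\dd^i, \tag{S6}\\
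\bb\,\dd^i\zz\to\dd^{\lambda_i i}\,\zz\,\bb. \tag{S7}
\end{gather}
A vertex $v$ of a model \emph{holds} $n$ if $v$ has an $\hh$-loop and $v\cdot\dd^n$ exists and has a $\zz$-loop.
\end{definition}

By (S1), edges labelled $\hh$, $\zz$ or $\mm$ are loops in every model.
They mark the head of a path, its zero, and the multiples of $P$ along it.
By (S2), $u\cdot c=v$ implies $v\cdot\bar c=u$, so $\dd$ and $\bb$ are injective.
Rule (S5) starts a new path and links it back to the old one by $\bb$, rule (S6) extends it, and (S7) finishes it.
The rules (S3) are needed only for malformed inputs.

\begin{example}
For $F=(3/2)$ we have $P=2$ and $I=\{2\}$.
From a vertex holding $4$, one use each of (S5), (S6) and (S7) produces a vertex holding $6$.
This in turn produces a vertex holding $9$, at which (S5) does not match.
\end{example}

\begin{lemma}[Step]\label{lem:step}
In a model of $R_F$, if $v$ holds $n\ge1$ and $F(n)$ is defined, then $v\cdot\bar\bb$ exists and holds $F(n)$.
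\end{lemma}

\begin{proposition}\label{prop:finite}
If $F$ is mortal, then in every model of $R_F$ the closure of a finite set of edges is finite.
\end{proposition}

\begin{proposition}\label{prop:infinite}
If $F$ does not halt on $n$, then $R_F$ has a model $M$ with a vertex $v$ such that $v$ holds $n$, every vertex is reachable from $v$, and the vertices $v\cdot\bar\bb^{\,j}$, for $j\ge0$, exist and are distinct.
\end{proposition}

These three statements are proved in Appendix~\ref{app:strings}.

\section{Equations for Register Machines}\label{sec:equations}

A set of equations is \emph{locally finite} if its free algebra on $n$ generators is finite for every $n$.
In this section we encode totality of a recursive function as local finiteness.

Let $\varphi_\nu$ be the partial recursive function with index $\nu$.
The set of $\nu$ for which $\varphi_\nu$ is total is $\Pi^0_2$-complete~\cite{rogers}.
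Fix a deterministic register machine $U$~\cite{minsky} with $k\ge2$ registers and initial state $0$, which halts from register contents $(n,\nu,0,\dots,0)$ exactly when $\varphi_\nu(m)$ is defined for all $m\le n$.
Each state of $U$ halts, or increments a register, or tests a register and decrements it if it is non-zero.

The signature $\Delta$ has a constant $\bot$, a binary \emph{guard} $\gd$, and the following \emph{proper} symbols: a binary operation $\ast$, a binary symbol $N$, and a $(k+1)$-ary symbol $Q_s$ for each state $s$ of $U$.
Both $\gd$ and $\ast$ associate to the left.
A \emph{string} of length $L\ge0$ is a term $x_0\ast x_1\ast\cdots\ast x_L$, where the variables need not be distinct.

\subsection{Guards}

The intended value of $x\gd y$ is $x$, unless $y$ is $\bot$, in which case it is $\bot$.

\begin{definition}[Guard equations]
The guard equations are
\begin{gather}
x\gd y\gd z=x\gd(y\gd z), \tag{G1}\\
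x\gd y\gd z=x\gd z\gd y,\qquad x\gd y\gd y=x\gd y, \tag{G2}\\
f(\vec x)=f(\vec x)\gd f(\vec x), \tag{G3}\\
f(\dots,x_i\gd y,\dots)=f(\dots,x_i,\dots)\gd y, \tag{G4}\\
\bot\gd f(x_1,\dots,x_m)=\bot\gd x_1\gd\cdots\gd x_m, \tag{G5}\\
x\gd\bot=\bot\gd x. \tag{G6}
\end{gather}
In (G3) the symbol $f$ ranges over all of $\Delta$, and in (G4) and (G5) over the proper symbols.
A \emph{clause} $t_1,\dots,t_m\Rightarrow u$ abbreviates the equation
\[
z\gd t_1\gd\cdots\gd t_m=z\gd t_1\gd\cdots\gd t_m\gd u,
\]
where $z$ is a fresh variable.
\end{definition}

\subsection{The Clauses}

The term $N(o,p)$ is meant to say that $o$ is a prefix of $p$.
The term $Q_s(o,p_1,\dots,p_k)$ describes state $s$ of $U$, with register $j$ containing the distance from $o$ to $p_j$.

\begin{definition}[The theory $E_\nu$]
The theory $E_\nu$ consists of the guard equations and the following clauses.
For every proper $f$, every argument position of $f$, and every $g$ among $N$ and the $Q_s$,
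\begin{equation}
f(\dots,g(\vec y),\dots)\Rightarrow\bot,\qquad x\ast(y\ast y')\Rightarrow\bot. \tag{C0}
\end{equation}
For prefixes,
\begin{gather}
o\ast x\Rightarrow N(o\ast x,\,o\ast x), \tag{C1}\\
N(o,p),\ p\ast x\Rightarrow N(o,\,p\ast x). \tag{C2}
\end{gather}
Writing $\hat o=o\ast x$ and $\pi=\hat o\ast y_1\ast\cdots\ast y_\nu$,
\begin{equation}
N(\hat o,p),\ p\ast x,\ \pi\Rightarrow Q_0(\hat o,\,p\ast x,\,\pi,\,\hat o,\dots,\hat o). \tag{C3}
\end{equation}
If state $s$ increments a register and passes to $s'$,
\begin{equation}
Q_s(o,..,p,..),\ p\ast x\Rightarrow Q_{s'}(o,..,p\ast x,..). \tag{C4}
\end{equation}
If $s$ tests a register, passing to $s'$ on zero and otherwise decrementing it and passing to $s''$,
\begin{gather}
Q_s(o,..,o,..)\Rightarrow Q_{s'}(o,..,o,..), \tag{C5}\\
Q_s(o,..,p\ast x,..),\ N(o,p)\Rightarrow Q_{s''}(o,..,p,..). \tag{C6}
\end{gather}
If $s$ halts,
\begin{equation}
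Q_s(o,p_1,\dots,p_k)\Rightarrow\bot. \tag{C7}
\end{equation}
In (C4)--(C6) we display the register concerned; the others hold distinct variables and are unchanged.
\end{definition}

Only (C3) depends on $\nu$.
The two sides of each equation contain the same variables, and neither side is a variable.
Thus both orientations are rewrite rules.

\begin{proposition}\label{prop:lf}
If $\varphi_\nu$ is total, then $E_\nu$ is locally finite.
\end{proposition}

\begin{proposition}\label{prop:nlf}
If $\varphi_\nu$ is not total, then some algebra satisfying $E_\nu$ has a finite subset over which strings take infinitely many values.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:equations}.

\section{Soundness and Completeness}\label{sec:main}

We now pass from the two encodings to equality saturation.
Proofs of the lemmas in this section are given in Appendix~\ref{app:main}.

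First we pad the left-hand sides of $R_F$ so that every rule shortens words.

\begin{definition}[The system $R_F^{\downarrow}$]
The signature of $R_F^\downarrow$ consists of $\Gamma$, a further letter $\ee$, and one constant.
Let $K$ be the greatest length of a right-hand side in $R_F$.
The rules are $\ee^K\ell\to r$ for each $\ell\to r$ in $R_F$, together with
\[
\ee\to\eps,\qquad \ee\ee c\to c\,\ee,\qquad c\,\ee\ee\to\ee c\qquad(c\in\Gamma).
\]
\end{definition}

\begin{lemma}\label{lem:down}
If $F$ is mortal then $R_F^\downarrow$ is uniformly terminating.
Otherwise it fails to terminate on some term.
\end{lemma}

Next we make each step of $R_F$ conditional on a cycle that no term can produce.

\begin{definition}[The system $R_F^{\circ}$]
The signature of $R_F^\circ$ has two constants $a,a'$, a unary symbol $g$, a binary symbol for each $c\in\Gamma$, and a ternary symbol $T_\rho$ for each rule $\rho$ of $R_F$.
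For a word $w=c_1\cdots c_m$ write $w[x,y]=c_m(\cdots c_1(x,y)\cdots,y)$, so that $\eps[x,y]=x$.
Each rule $\rho\colon\ell\to r$ gives the two rules
\[
\ell[x,y]\to T_\rho(x,y,g(y)),\qquad T_\rho(x,y,y)\to r[x,y].
\]
\end{definition}

\begin{lemma}\label{lem:circ}
The system $R_F^\circ$ terminates on every term.
It is uniformly terminating if and only if $F$ is mortal.
\end{lemma}

For the equational case, let $R_\nu$ consist of both orientations of every equation of $E_\nu$.
Its signature is $\Delta$ together with a unary symbol $g$, which occurs in no rule and serves to name generators.

\begin{lemma}\label{lem:eq}
If $\varphi_\nu$ is total then $R_\nu$ is uniformly terminating.
Otherwise it fails to terminate on some term.
\end{lemma}

The equational construction has a consequence that does not mention e-graphs.

\begin{theorem}\label{thm:lf}
Local finiteness of a finite set of equations is $\Pi^0_2$-complete, even over the fixed signature $\Delta$.
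\end{theorem}

\begin{proof}
The free algebra on $n$ generators is finite exactly when some finite set of terms contains the generators and is closed under the operations up to provable equality.
This is a $\Sigma^0_1$ condition, so local finiteness is in $\Pi^0_2$.
Hardness follows from Propositions~\ref{prop:lf} and~\ref{prop:nlf}.
\end{proof}

We arrive at the main result.

\begin{theorem}[Uniform termination]\label{thm:main}
Uniform termination of equality saturation is $\Pi^0_2$-complete.
It remains $\Pi^0_2$-hard under each of the following restrictions:
\begin{enumerate}
\item the signature has eight unary symbols and one constant, and every rule is a length-reducing string rule;
\item equality saturation terminates on every term;
\item the signature is fixed, and the rules are both orientations of a fixed set of equations and of one further equation.
\end{enumerate}
\end{theorem}

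\begin{proof}
Termination of the procedure on a given finite e-graph is a $\Sigma^0_1$ condition, so uniform termination is in $\Pi^0_2$.
The first two hardness claims follow from Theorem~\ref{thm:fractran} with Lemmas~\ref{lem:down} and~\ref{lem:circ}.
The third follows from Lemma~\ref{lem:eq} and the $\Pi^0_2$-completeness of totality.
\end{proof}

\begin{corollary}
Every recursively enumerable sufficient condition for uniform termination misses some uniformly terminating system.
Moreover, no algorithm computes from $R$ a finite set of finite e-graphs such that termination on these implies uniform termination.
\end{corollary}

\begin{proof}
Otherwise uniform termination would be in $\Sigma^0_1$.
\end{proof}

In Lemmas~\ref{lem:down} and~\ref{lem:eq}, termination holds on all e-graphs or fails already on a term.
These reductions therefore give $\Pi^0_2$-hardness for every class of finite inputs that includes the terms, such as the acyclic e-graphs.

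\section{Conclusion}

We have determined the degree of the last of the three termination problems posed in~\cite{swz}.
Termination on all e-graphs is as hard as termination on all terms, and remains so when the latter is known to hold.
Sufficient conditions such as weak term acyclicity~\cite{swz} can thus be extended, but never to a complete effective proof system.

Two questions remain.
Our string rules are linear but oriented, whereas our equations are used in both directions but repeat variables.
We do not know the degree of uniform termination for rules that are both linear and closed under reversal, in particular for Thue systems.
We have also made no attempt to minimise the number of letters or rules, and it would be useful to know where decidability ends.

\begin{thebibliography}{99}

\bibitem{carral}
D.~Carral, L.~Gerlach, L.~Larroque, and M.~Thomazo.
Restricted chase termination: You want more than fairness.
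arXiv:2505.16551, 2025.

\bibitem{conway}
J.~H. Conway.
FRACTRAN: A simple universal programming language for arithmetic.
In \emph{Open Problems in Communication and Computation}. Springer, 1987.

\bibitem{egh}
J.~Endrullis, C.~Grabmayer, and D.~Hendriks.
Complexity of Fractran and productivity.
In \emph{CADE-22}, 2009. arXiv:0903.4366.

\bibitem{gm}
T.~Gogacz and J.~Marcinkowski.
All-instances termination of chase is undecidable.
In \emph{ICALP}, 2014.

\bibitem{go}
G.~Grahne and A.~Onet.
Anatomy of the chase.
\emph{Fundamenta Informaticae} 157, 2018.

\bibitem{kozak}
M.~Koz\'ak.
Finiteness conditions on EDZ-varieties.
\emph{Commentationes Mathematicae Universitatis Carolinae} 17(3):461--472, 1976.

\bibitem{ks}
S.~A. Kurtz and J.~Simon.
The undecidability of the generalized Collatz problem.
In \emph{TAMC}, 2007.

\bibitem{marnette}
B.~Marnette.
Generalized schema-mappings: From termination to tractability.
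In \emph{PODS}, 2009.

\bibitem{mcnulty}
G.~F. McNulty.
Undecidable properties of finite sets of equations.
\emph{Journal of Symbolic Logic} 41(3):589--604, 1976.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{nelson}
C.~G. Nelson.
\emph{Techniques for Program Verification}. PhD thesis, Stanford University, 1980.

\bibitem{perkins}
P.~Perkins.
Unsolvable problems for equational theories.
\emph{Notre Dame Journal of Formal Logic} 8, 1967.

\bibitem{plonka}
J.~P{\l}onka.
On a method of construction of abstract algebras.
\emph{Fundamenta Mathematicae} 61, 1967.

\bibitem{rogers}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{stephen}
J.~B. Stephen.
Presentations of inverse monoids.
\emph{Journal of Pure and Applied Algebra} 63, 1990.

\bibitem{swz}
D.~Suciu, Y.~R. Wang, and Y.~Zhang.
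Semantic foundations of equality saturation.
In \emph{ICDT}, LIPIcs 328, 11:1--11:18, 2025. arXiv:2501.02413.

\bibitem{tate}
R.~Tate, M.~Stepp, Z.~Tatlock, and S.~Lerner.
Equality saturation: A new approach to optimization.
In \emph{POPL}, 2009.

\bibitem{egg}
M.~Willsey, C.~Nandi, Y.~R. Wang, O.~Flatt, Z.~Tatlock, and P.~Panchekha.
egg: Fast and extensible equality saturation.
\emph{Proceedings of the ACM on Programming Languages} 5(POPL), 2021.

\end{thebibliography}

\appendix

\subsection{Proofs for Section~\ref{sec:semantics}: Semantics of Equality Saturation}\label{app:semantics}

\begin{proof}[Proof of Lemma~\ref{lem:generation}]
Let $H=\Sat(R,G)$ and let $S$ be the closed set.
Consider the ground terms that can be evaluated within $S$.
The classes and e-nodes used in their evaluation form an e-graph $H'\subseteq H$.
It contains the image of $G$, and it is a model of $R$ because $S$ is closed.
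By Theorem~\ref{thm:swz} there is a homomorphism $H\to H'$, and its composite with the inclusion is the identity of $H$.
Hence $H'=H$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:strings}: String Rules for Fractran}\label{app:strings}

We first record what each rule contributes to a closure.

\begin{lemma}\label{lem:effects}
Suppose that a left-hand side of $R_F$ labels a path from a vertex $x$ of a model.
Apart from edges of that path, the corresponding right-hand side uses only the following edges.
\begin{itemize}
\item (S1), (S3): none.
\item (S2): at most the reverse edge, labelled $\bar c$, of the $c$-edge at $x$.
\item (S4): an $\mm$-loop at $x$.
\item (S5): a $\bar\bb$-edge from $x$ to some $x'$, an $\hh$-loop at $x'$, and a $\bb$-edge from $x'$ to $x$.
\item (S6): a path $\dd^{\lambda_iP}$ from $x$ to some $x'$, and a $\bb$-edge from $x'$ to $x\cdot\bb\dd^P$.
\item (S7): a path $\dd^{\lambda_i i}$ from $x$ to some $x'$, a $\zz$-loop at $x'$, and a $\bb$-edge from $x'$ to $x\cdot\bb\dd^i$.
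\end{itemize}
\end{lemma}

\begin{proof}
The two paths have the same end, the marks are loops, and $\dd$ and $\bb$ are injective.
In (S5) we cancel $\dd^i$ from $x'\cdot\bb\dd^i=x\cdot\dd^i$.
In (S6) we cancel it from $x'\cdot\bb\dd^i=x\cdot\bb\dd^{P+i}$.
In both cases the final $\dd^i$ on the right is therefore part of the left-hand path.
In $c\to c\bar c c$, injectivity makes the two $c$-edges on the right coincide.
The other cases are immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $n=i+tP$ with $i\in I$ and $t\ge0$, and put $v_j=v\cdot\dd^{n-j}$ for $0\le j\le n$.
By (S4), each of $v_0,v_P,\dots,v_{tP}$ has an $\mm$-loop.
So (S5) matches at $v$, and $x_0=v\cdot\bar\bb$ has an $\hh$-loop and satisfies $x_0\cdot\bb=v_n$.

Suppose that $s<t$ and that $x_s=x_0\cdot\dd^{s\lambda_iP}$ satisfies $x_s\cdot\bb=v_{n-sP}$.
Then $x_s\cdot\bb\dd^{P+i}=v_{(t-s-1)P}$, so (S6) matches at $x_s$.
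By Lemma~\ref{lem:effects} the same statement holds for $s+1$.

We conclude that $x_t\cdot\bb=v_i$, so (S7) matches at $x_t$.
It gives a $\zz$-loop at the end of a $\dd$-path from $x_0$ of length $t\lambda_iP+\lambda_i i=F(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $H$ be the model, $S$ the finite set and $C$ its closure.
Call a vertex \emph{old} if it is an end of an edge of $S$, a \emph{head} if it has an $\hh$-loop in $C$, and a \emph{zero} if it has a $\zz$-loop in $H$.

A \emph{row} is a connected component of $H$ with respect to its $\dd$-edges.
Since $\dd$ is an injective partial function, every row is a cycle or a finite or infinite directed line.
By $\zz\dd\to\eps$, a $\dd$-edge leaving a zero is a loop.
So a zero is the last vertex of a line or the only vertex of its row, and every row contains at most one zero.

\emph{Claim 1. If $x$ has an $\mm$-loop in $C$, then $x\cdot\dd^{tP}$ is old or a zero for some $t\ge0$.}

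We use induction on the age of the loop.
If the loop is in $S$ then $x$ is old.
Otherwise it comes from (S4), by Lemma~\ref{lem:effects}.
Then $x$ is a zero, or $x\cdot\dd^P$ has an $\mm$-loop of smaller age.

\emph{Claim 2. There are finitely many heads.}

Call a head \emph{ready} if a left-hand side of (S5) can be read from it within $C$.
The \emph{successor} of a ready head $x$ is the head $x\cdot\bar\bb$.
By Lemma~\ref{lem:effects} and induction on age, every head is reached from an old head by taking successors.
There are finitely many old heads, and each head has at most one successor.
If the claim fails, there is therefore an infinite sequence $x_0,x_1,\dots$ of distinct ready heads, each the successor of the one before.

We have $x_{j+1}\cdot\bb=x_j$.
If $x_j$ had an incoming $\dd$-edge, this edge would be a loop by $\dd\hh\to\eps$.
Then $\bb\dd\hh\to\eps$ would give $x_{j+1}=x_j$, which is false.
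So each $x_j$ is the first vertex of a line, and the $x_j$ lie in distinct rows.
Discarding an initial part of the sequence, we may assume that none of these rows contains an old vertex.

Since $x_j$ is ready, $x_j\cdot\dd^i$ has an $\mm$-loop in $C$ for some $i\in I$.
By Claim~1, $x_j$ holds a number $n_j=i+tP$ with $t\ge0$.
Thus $n_j\ge1$ and $F(n_j)$ is defined.
The vertex $x_j$ holds no other number, because its row is a line with one zero.
Lemma~\ref{lem:step} now gives $n_{j+1}=F(n_j)$ for all $j$, contradicting the mortality of $F$.

\emph{Claim 3. The target of every $\bb$-edge in $C$ lies on a $\dd$-path, possibly empty, that starts at an old vertex or a head and ends at an old vertex or a zero.}

We again use induction on age.
An edge of $S$ has an old target.
For the other edges we use Lemma~\ref{lem:effects}.
In (S5) the target is a head, and $\dd^i$ leads from it to an $\mm$-loop in $C$, so Claim~1 applies.
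In (S6) and (S7) the target is reached by a $\dd$-path from the target of a $\bb$-edge of smaller age, which supplies the start of the required path.
The end is supplied by Claim~1 in (S6), and in (S7) the target is itself a zero.

We can now count.
By Claim~2, the paths of Claim~3 have finitely many possible starts.
Each row contains finitely many possible ends, and only finitely many vertices lie on $\dd$-paths between two given vertices.
So the $\bb$-edges of $C$ have finitely many targets.
As $\bb$ is injective, $C$ has finitely many $\bb$-edges.

By Lemma~\ref{lem:effects}, every $\dd$-edge of $C\setminus S$ lies on a $\dd$-path of length at most $\max_{i\in I}\lambda_iP$ from the source of a $\bb$-edge of $C$.
So $C$ has finitely many $\dd$-edges.
By the same lemma, every vertex of $C$ is old or is an end of a $\dd$-edge or $\bb$-edge of $C$.
Hence $C$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
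Put $n_j=F^j(n)$ and $\mu_j=n_{j+1}/n_j$.
The vertices of $M$ are the pairs $(j,p)$ with $j\ge0$ and $0\le p\le n_j$.
Its edges are as follows:
\begin{itemize}
\item $\dd$ sends $(j,p)$ to $(j,p-1)$ when $p>0$;
\item $\bb$ sends $(j+1,\mu_jp)$ to $(j,p)$ when $p=0$ or $p\equiv n_j\pmod P$;
\item $\bar\dd$ and $\bar\bb$ are the inverses of these injective maps;
\item there is an $\hh$-loop at $(j,n_j)$, a $\zz$-loop at $(j,0)$, and an $\mm$-loop at $(j,p)$ when $P$ divides $p$.
\end{itemize}

Rules (S1), (S2) and (S4) hold by construction, and (S3) has no matches.

Rule (S5) matches only at a vertex $(j,n_j)$ with $n_j\equiv i\pmod P$.
There $\bar\bb\hh\bb$ is a closed path through $(j+1,n_{j+1})$, so the rule holds.

In a match of (S6) or (S7), the $\bb$-edge has a target $(j,p)$ with $p>0$ and $p\equiv i\pmod P$.
Hence $n_j\equiv i$ and $\mu_j=\lambda_i$.
For (S6) we have $p\ge P+i$, and the right-hand side passes through $(j+1,\mu_j(p-P))$ and $(j,p-P)$ to $(j,p-P-i)$.
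For (S7) we have $p=i$, and it passes through $(j+1,0)$ to $(j,0)$.
In both cases it ends where the left-hand side does.

Finally, $v=(0,n)$ holds $n$, and $v\cdot\bar\bb^{\,j}=(j,n_j)$.
Every vertex is reached from one of these along $\dd$-edges.
\end{proof}

\subsection{Proofs for Section~\ref{sec:equations}: Equations for Register Machines}\label{app:equations}

Here equality of terms means provable equality in $E_\nu$.
Say that $t$ \emph{entails} $u$ if $t=t\gd u$.
A term is \emph{dead} if it entails $\bot$, and \emph{live} otherwise.
By (G2), in $t_0\gd t_1\gd\cdots\gd t_m$ the guards $t_1,\dots,t_m$ may be permuted and repetitions among them removed.

\begin{lemma}\label{lem:entail}
\leavevmode
\begin{enumerate}
\item Entailment is transitive.
\item A term without $\gd$ entails all its non-variable subterms.
\item A term that entails the premises of an instance of a clause entails its conclusion.
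\item $\bot\gd t_1\gd\cdots\gd t_m=\bot\gd x_1\gd\cdots\gd x_l$, where $x_1,\dots,x_l$ are the variables occurring in $t_1,\dots,t_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t=t\gd u$ and $u=u\gd v$, then $t=t\gd(u\gd v)=t\gd u\gd v=t\gd v$.

(2) A non-variable term entails itself by (G3).
If $f$ is proper and $u$ is not a variable, then
\[
f(..,u,..)=f(..,u\gd u,..)=f(..,u,..)\gd u.
\]
Now use (1).

(3) If $t$ entails $t_1,\dots,t_m$, then
\[
t=t\gd t_1\gd\cdots\gd t_m=t\gd t_1\gd\cdots\gd t_m\gd u=t\gd u.
\]

(4) Move a non-variable guard next to the initial $\bot$ and replace it by its arguments.
This is justified by (G1) if its outermost symbol is $\gd$, by (G5) if that symbol is proper, and by (G3) if the guard is $\bot$.
Repeat until only variables remain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lf}]
Fix $n\ge1$ variables.
The machine $U$ halts from $(m,\nu,0,\dots,0)$ for each $1\le m\le n$.
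Let $B$ bound all register contents in these runs.

We first show that a string $w=x_0\ast\cdots\ast x_L$ over these variables is dead if $L\ge n+1+B$.
Write $w_p$ for its prefix of length $p$.
By Lemma~\ref{lem:entail}, $w$ entails $w_p$ for $1\le p\le L$.
Choose $1\le i<j\le n+1$ such that $x_i$ and $x_j$ are the same variable.
By (C1) and (C2), $w$ entails $N(w_i,w_p)$ for $i\le p\le L$.
By (C3), it therefore entails
\[
Q_0(w_i,\,w_j,\,w_{i+\nu},\,w_i,\dots,w_i).
\]
Consider the run of $U$ from $(j-i,\nu,0,\dots,0)$.
By induction along it, using (C4)--(C6), $w$ entails $Q_s(w_i,w_{i+c_1},\dots,w_{i+c_k})$ for each configuration $(s,c_1,\dots,c_k)$ of the run.
The prefixes needed exist because $i+B\le L$.
The run halts, so $w$ is dead by (C7).

Now let $t$ be a live term without $\gd$.
By Lemma~\ref{lem:entail}, it contains neither $\bot$, nor an instance of a premise of (C0), nor a string of length at least $n+1+B$.
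So $t$ is a string of bounded length, or is $N$ or some $Q_s$ applied to such strings.
There are finitely many terms of this kind.

By (G1) and (G4), an arbitrary term $t$ equals $t_0\gd t_1\gd\cdots\gd t_m$ for some terms $t_0,\dots,t_m$ without $\gd$.
If all of them are live, then $t$ is determined by $t_0$ and the set $\{t_1,\dots,t_m\}$, which leaves finitely many possibilities.
If one of them is dead, then $t$ is dead by (G1) and (G2).
In that case $t=t\gd\bot=\bot\gd t$, and Lemma~\ref{lem:entail}(4) leaves at most $2^n$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nlf}]
Choose $n\ge1$ such that $\varphi_\nu(m)$ is undefined for some $m\le n$.
Then $U$ does not halt from $(n',\nu,0,\dots,0)$ for any $n'\ge n$.

Let $A$ have as elements the natural numbers, further elements $\alpha_0,\dots,\alpha_{n-1}$, and $\top$ and $\bot$.
Put $u\gd v=u$ if $v\ne\bot$.
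For natural numbers $i,j,c_1,\dots,c_k$, put
\begin{itemize}
\item $i\ast\alpha_{(i+1)\bmod n}=i+1$;
\item $N(i,j)=\top$ if $i\le j$;
\item $Q_s(i,i+c_1,\dots,i+c_k)=\top$ if $U$ does not halt from $(s,c_1,\dots,c_k)$.
\end{itemize}
All other values of the operations are $\bot$.

Every operation returns $\bot$ when one of its arguments is $\bot$, and the guard equations follow directly.
For a clause, it suffices to check that the conclusion differs from $\bot$ whenever all premises do.

The premises of (C0) and (C7) always have value $\bot$.
Clauses (C1) and (C2) are immediate.

Suppose that no premise of (C3) is $\bot$.
Then $o\ast x$ and $p\ast x$ are numbers $i$ and $j$, which are congruent modulo $n$ because they end in the same $x$.
The premise $N(\hat o,p)$ gives $i<j$, and $\pi$ has value $i+\nu$.
As $j-i\ge n$, the conclusion is $\top$.

In (C4)--(C6) the premises describe a configuration from which $U$ does not halt, and the conclusion describes the next configuration.
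For (C6), the premise $N(o,p)$ ensures that the tested register is non-zero.
So these conclusions are $\top$ as well.

Thus $A$ satisfies $E_\nu$.
Every natural number is the value of a string over $\{0,\alpha_0,\dots,\alpha_{n-1}\}$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}: Soundness and Completeness}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
Let $G$ be a finite e-graph and $H=\Sat(R_F^\downarrow,G)$.
If $G$ has no $\ee$-edge then no rule matches, and $H=G$.
Suppose that it has one.
All $\ee$-edges of $H$ are loops, and the last two rule schemes carry such loops across every edge, in both directions.
The e-graph $H$ is connected because there is only one constant.
So every vertex has an $\ee$-loop, and $H$ is a model of $R_F$.

Let $F$ be mortal.
Take the $R_F$-closure of the $\Gamma$-edges in the image of $G$, and add the $\ee$-loops at its vertices and at the image of $G$.
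This set is finite by Proposition~\ref{prop:finite}, and it is closed under $R_F^\downarrow$.
By Lemma~\ref{lem:generation}, $H$ is finite.

Suppose instead that $F$ does not halt on $n$.
Let $G$ be the term obtained by applying the word $\ee\hh\dd^n\zz$ to the constant.
The class $u$ of the constant holds $n$ in $H$, so every $u\cdot\bar\bb^{\,j}$ exists by Lemma~\ref{lem:step}.
Take $M$ and $v$ from Proposition~\ref{prop:infinite}, add an $\ee$-loop at each vertex, and interpret the constant as $v$.
This is an e-graph and a model of $R_F^\downarrow$ in which the term is defined.
It therefore receives a homomorphism from $H$, which sends the vertices $u\cdot\bar\bb^{\,j}$ to distinct vertices.
Hence $H$ is infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circ}]
Let $G$ be a finite e-graph and $H=\Sat(R_F^\circ,G)$.
The \emph{layer} of a class $y$ is the graph with a $c$-edge from $x$ to $c(x,y)$ whenever this is defined.
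Call $y$ \emph{cyclic} if $g(y)$ is defined and equals $y$.
The layer of a cyclic class is a model of $R_F$, as the two rules for $\rho$ then compose.

We build a set $S$ of e-nodes in three stages.
\begin{enumerate}
\item Take the image of $G$. For each of its e-nodes of the form $T_\rho(x,y,y)$, add the e-nodes used by $r[x,y]$.
\item For each cyclic class in the image of $G$, replace the edges of $S$ in its layer by their $R_F$-closure.
\item For each rule $\rho\colon\ell\to r$ and each match of $\ell[x,y]$ within $S$, add the e-nodes $g(y)$ and $T_\rho(x,y,g(y))$.
\end{enumerate}
Throughout, the second argument of every $\Gamma$-node of $S$ lies in the image of $G$.
The third stage adds no $\Gamma$-nodes, so $S$ is closed under the rules of the first kind.
An e-node $T_\rho(x,y,y)$ of $S$ either lies in the image of $G$, or was added in the third stage with $y$ cyclic.
Then $r[x,y]$ can be evaluated within $S$ by the first or the second stage, respectively.
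So $S$ is closed, and by Lemma~\ref{lem:generation} it is all of $H$.

If $F$ is mortal, $S$ is finite by Proposition~\ref{prop:finite}.
It is also finite if there is no cyclic class.
This is the case when $G$ is a term.
Indeed, the natural numbers form a model with $a=a'=0$ and $g(y)=y+1$, where every other symbol returns its first argument.
All ground terms are defined in this e-graph, so it receives a homomorphism from $H$, and it has no cyclic class.

Finally, suppose that $F$ does not halt on $n$.
Let $G$ be the e-graph of the term $(\hh\dd^n\zz)[a,a']$ with the additional e-node $g(a')\mapsto a'$.
In the layer of $a'$ in $H$, the class of $a$ holds $n$.
So every $a\cdot\bar\bb^{\,j}$ exists by Lemma~\ref{lem:step}.

Extend the graph $M$ of Proposition~\ref{prop:infinite} by a class $y$.
Put $a=v$, $a'=y$ and $g(y)=y$, and put $c(x,y)=x\cdot c$ and $T_\rho(x,y,y)=x\cdot\ell$ wherever these exist.
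The result is an e-graph and a model of $R_F^\circ$, and it receives a homomorphism from $G$, hence from $H$.
This homomorphism separates the classes $a\cdot\bar\bb^{\,j}$, so $H$ is infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Provably equal terms are connected by a sequence of rewrites with $R_\nu$.
So if one of two provably equal terms is defined in a model of $R_\nu$, then the other is defined and has the same value.

Suppose that $\varphi_\nu$ is total.
Let $G$ be finite, let $H=\Sat(R_\nu,G)$, and let $V$ be the set of classes in the image of $G$.
Take the image of $G$ together with all e-nodes used in evaluating $\Delta$-terms over $V$.
This set is closed, because the rules involve only $\Delta$.
By Lemma~\ref{lem:generation}, every class of $H$ is the value of a $\Delta$-term over $V$.
The number of classes is then at most the size of the free algebra of $E_\nu$ on $V$, which is finite by Proposition~\ref{prop:lf}.

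Suppose that $\varphi_\nu$ is not total.
Let $A$ and $\{a_1,\dots,a_m\}$ be the algebra and the finite subset constructed in the proof of Proposition~\ref{prop:nlf}.
The $a_i$ are distinct and differ from $\bot$, so we can interpret $g$ as a total function for which $c_i=g^i(\bot)$ has value $a_i$.
The values of ground terms then form an e-graph $A'$, which is a model of $R_\nu$ in which all ground terms are defined.

Let $t=\bot\gd c_1\gd\cdots\gd c_m$ and $H=\Sat(R_\nu,t)$.
For every string $w$ over $c_1,\dots,c_m$, the equation $t=t\gd w$ is a substitution instance of one provable by Lemma~\ref{lem:entail}(4).
Hence every such $w$ is defined in $H$.
The homomorphism $H\to A'$ sends these strings to infinitely many values, so $H$ is infinite.
\end{proof}

\end{document}
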